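\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\Rep}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\lm}{\lambda}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
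\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rmd}{rem}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The image of the Arakawa--Suzuki functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a dominant weight $\lm$, the Arakawa--Suzuki functor $F_\lm$ maps the
category $\cO$ of $\gl_n$ to modules over the degenerate affine Hecke algebra
$H_\ell$. We attach a polynomial $f_Y$ to each finite-dimensional
$H_\ell$-module $Y$, and prove that $F_\lm$ identifies $\cO/\Ker F_\lm$ with the
full subcategory of those $Y$ for which $f_Y$ divides an explicit polynomial of
degree $n$. In particular every finite-dimensional $H_\ell$-module, simple or
not, comes from category $\cO$. We also prove that the functors of
Etingof--Freund--Ma and Ciubotaru--Trapa for real classical groups take every
simple module to a simple module or to zero.
\end{abstract}
\maketitle

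\section*{Introduction}

Schur--Weyl duality is more than a correspondence between simple modules. The
group algebra of the symmetric group maps onto the commutant of $GL_n$ in a
tensor power of $V=\C^n$, and the kernel is generated by the antisymmetrizer on
$n+1$ letters. One therefore knows exactly which representations come from
$GL_n$. In this paper we prove the corresponding statements for the duality of
Arakawa and Suzuki \cite{AS}, in which neither side is semisimple.

Let $\cO$ be the BGG category of $\gl_n$, and let $\Rep(H_\ell)$ be the category
of finite-dimensional modules over the degenerate affine Hecke algebra $H_\ell$.
For a weight $\lm$ with $\lm+\rho$ dominant, the functor
\[
F_\lm:\cO\to\Rep(H_\ell),\qquad
F_\lm(X)=\Hom_{\gl_n}(M(\lm),X\otimes V^{\otimes\ell})
\]
is exact. The main theorem of \cite{AS} says, for $n=\ell$ and integral $\lm$,
that $F_\lm(L(w\circ\lm))$ is simple or zero, and that all simple modules with
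the relevant central character arise in this way. Suzuki \cite{Su} extended this
to all $n$ and $\ell$, to all simple modules in $\cO$, and to non-integral $\lm$.

We describe the functor on all modules and all morphisms. Let
$y_1,\dots,y_\ell$ be the polynomial generators of $H_\ell$. For
$Y\in\Rep(H_\ell)$, let $f_Y\in\C[u]$ be the monic polynomial of least degree
such that, for each $k=1,\dots,\ell$,
\[
(u-y_{\ell-k+1})\cdots(u-y_\ell)\ \text{ divides }\ f_Y(u)
\]
on the vectors of $Y$ that are antisymmetric in the last $k$ letters (see
\S\ref{ss:min}). Put $f_\lm(u)=\prod_{j=1}^n(u-(\lm+\rho)_j+1)$. For all $n$ and
$\ell$, and with no regularity or integrality assumption on $\lm$, we prove the
following (Theorem \ref{th:main}, Corollary \ref{cor:all}).

\smallskip
(1) The algebra $H_\ell$ maps onto the endomorphism algebra of $F_\lm$, and the
kernel is generated by $\ell$ explicit divisibility relations.

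\smallskip
(2) $F_\lm$ induces an equivalence from the Serre quotient $\cO/\Ker F_\lm$ to
the full subcategory of $\Rep(H_\ell)$ defined by $f_Y\mid f_\lm$.

\smallskip
(3) Every non-zero $Y\in\Rep(H_\ell)$ is of the form $F_\lm(X)$, and the least
$n$ for which this is possible is $\deg f_Y$.

\smallskip\noindent
We deduce these from a presentation of the algebra
$(U(\gl_n)\otimes\End V^{\otimes\ell})^{GL_n}$ (Theorem \ref{th:pres}).

The closest earlier results that we know are the following. Brundan and
Kleshchev \cite[Theorem B]{BK} obtained statements of type (1) and (2) for
certain simple projective parabolic Verma modules. For the Borel subalgebra this
is the most singular case $f_\lm=(u-a)^n$. For quantum groups the endomorphism
algebra was found by Lacabanne and Vaz \cite{LV} when the highest weight is
generic, and by Iohara, Lehrer and Zhang \cite{ILZ} for $\mathfrak{sl}_2$. Fujita
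\cite{Fu} proved that a suitable Arakawa--Suzuki functor embeds a block of the
deformed category $\cO$ fully faithfully; there no simple module is killed. We
do not treat the deformed category. The theorem on simple modules has also been
carried over to Whittaker modules \cite{Br}, to $GL(n,\C)$ \cite{CW} and to
$GL(n,\R)$ \cite{CT2}.

Etingof, Freund and Ma \cite{EFM} and Ciubotaru and Trapa \cite{CT1} defined
similar functors from Harish-Chandra modules of $U(p,q)$, $Sp(2n,\R)$ and
$O(p,q)$ to modules over graded Hecke algebras of type $B$; see also \cite{Ca}.
In \cite{CT1} these functors are shown to preserve the simplicity of
\emph{spherical} modules. We remove this restriction (Theorem \ref{th:real},
Corollary \ref{cor:CT}).

\smallskip
(4) These functors take every simple module in their domain to a simple module
or to zero. The functor of \cite{CT1} gives a bijection from the simple modules
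that it does not kill onto the set of all simple modules of the Hecke algebra.

\smallskip\noindent
For real groups we do not obtain an analogue of the relations in (1), and we do
not list the simple modules that are killed.

Several ideas in the proofs are borrowed. Deforming a statement of classical
invariant theory along a filtration is the method of \cite{BK}. Our treatment of
partial traces follows Procesi \cite{Pr}, who describes the identities of
equivariant tensor-valued maps as an ideal closed under substitutions; we need,
and find, generators of an ordinary ideal. The passage from a simple module to a
simple module over an algebra of invariants goes back to Harish-Chandra and to
\cite{LM}. Khoroshkin and Nazarov \cite{KN} combined it with the first
fundamental theorem in their work on Yangians. The results that we quote are
stated in the Appendix. Kazhdan--Lusztig theory is not used.

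\section{Basic definitions}

\subsection{Weights and the category $\cO$}
Fix integers $n,\ell\ge1$. Until the end of \S\ref{s:image} we put $G=GL_n(\C)$,
$\g=\gl_n$ and $U=U(\g)$, and we write $Z$ for the center of $U$. Weights are
elements of $\C^n$, with standard basis $\epsilon_1,\dots,\epsilon_n$. Put
\[
\rho=\bigl(\tfrac{n-1}2,\tfrac{n-3}2,\dots,\tfrac{1-n}2\bigr),\qquad
\lm'=\lm+\rho,\qquad f_\lm(u)=\prod_{j=1}^n(u-\lm'_j+1).
\]
We call $\lm$ \emph{dominant} if $\lm'_i-\lm'_j\notin\Z_{<0}$ for all $i<j$. Every
monic polynomial of degree $n$ equals $f_\lm$ for some dominant $\lm$: arrange
its roots by decreasing real part.

We write $W_m$ for the symmetric group on $m$ letters, $s_{ij}$ for its
transpositions, and $s_i=s_{i,i+1}$. For $w\in W_n$ put $w\circ\lm=w\lm'-\rho$.
The Verma module $M(\lm)$ and its simple quotient $L(\lm)$ lie in the BGG category
$\cO$ of $\g$, and $Z$ acts on them by a character $\chi_\lm$. By the
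Harish-Chandra isomorphism there is a unique monic $c(u)\in Z[u]$ of degree $n$
with
\begin{equation}\label{eq:c}
\chi_\lm(c(u))=f_\lm(u)\qquad\text{for all }\lm.
\end{equation}

\subsection{Degenerate affine Hecke algebras}
The algebra $H_\ell$ is generated by $\C[W_\ell]$ and commuting elements
$y_1,\dots,y_\ell$, subject to
\begin{equation}\label{eq:H}
y_{i+1}=s_iy_is_i+s_i,\qquad s_iy_j=y_js_i\quad(j\ne i,i+1).
\end{equation}
The elements $wy_1^{\alpha_1}\cdots y_\ell^{\alpha_\ell}$ form a basis. For a set
$J$ of letters, let $a_J=\frac1{|J|!}\sum_w\sgn(w)w$, the sum being over the
permutations of $J$. For $1\le k\le\ell$ put
\[
a_k=a_{\{\ell-k+1,\dots,\ell\}},\qquad p_k(u)=\prod_{i=\ell-k+1}^{\ell}(u-y_i).
\]
The coefficients of $p_k$ are symmetric in $y_{\ell-k+1},\dots,y_\ell$, so they
commute with $a_k$.

\subsection{The minimal polynomial of a module}\label{ss:min}
For polynomials $f,p$ over a commutative ring, with $p$ monic, let $\rmd(f,p)$ be
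the remainder of $f$ on division by $p$. For $f\in\C[u]$, let $I_f$ be the
two-sided ideal of $H_\ell$ generated by the coefficients of
\begin{equation}\label{eq:If}
a_k\,\rmd(f,p_k)\qquad(k=1,\dots,\ell).
\end{equation}
For $k=1$ this is the cyclotomic relation $f(y_\ell)$. If $f$ is monic of degree
$n<\ell$, then $k=n+1$ gives the classical relation $a_{n+1}$.

\begin{lem}\label{lem:min}
For $Y\in\Rep(H_\ell)$, the set $\{f\in\C[u]\mid I_fY=0\}$ is a non-zero ideal of
$\C[u]$.
\end{lem}

\begin{proof}
The coefficients of $a_k\rmd(f,p_k)$ kill $Y$ if and only if $f$ annihilates the
$\C[u]$-module $(a_kY)[u]/p_k(u)(a_kY)[u]$. So the set is an ideal. Choose
$0\ne g\in\C[u]$ with $g(y_i)Y=0$ for all $i$. Over the image of
$\C[y_1,\dots,y_\ell]$ in $\End Y$, each $u-y_i$ divides $g$, and hence each $p_k$
divides $g^\ell$. Thus $g^\ell$ lies in the ideal.
\end{proof}

\begin{df}
The monic generator $f_Y$ of this ideal is the \emph{minimal polynomial} of $Y$.
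\end{df}

For example, let $Y$ be one-dimensional, with $y_\ell$ acting by $b$. If $W_\ell$
acts trivially, then $f_Y=u-b$. If $W_\ell$ acts by the sign, then
$f_Y=(u-b)(u-b-1)\cdots(u-b-\ell+1)$.

\subsection{The functor $F_\lm$}
Put $E=V^{\otimes\ell}$. Let $\Delta:U\to U\otimes\End E$ be the homomorphism with
$\Delta(b)=b\otimes1+1\otimes b$ for $b\in\g$. Put
\[
A_\ell=(U\otimes\End E)^G.
\]
This is the centralizer of $\Delta(\g)$. It acts on $X\otimes E$ by
$\g$-endomorphisms, naturally in the $\g$-module $X$.

Number the factors of $U\otimes(\End V)^{\otimes\ell}$ by $0,1,\dots,\ell$. Let
$\Omega_{ij}$ be the Casimir tensor of the trace form of $\g$, placed in the
factors $i$ and $j$. For $i,j\ge1$ it is the flip $s_{ij}$. By \cite[\S2.2]{AS}
and \cite[\S3.1]{Su}, the permutations of the factors of $E$ and the elements
\begin{equation}\label{eq:y}
y_i=\sum_{0\le j<i}\Omega_{ji}+\frac{n-1}2
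\end{equation}
define a homomorphism $H_\ell\to A_\ell$. For dominant $\lm$ we thus have an exact
functor
\[
F_\lm:\cO\to\Rep(H_\ell),\qquad F_\lm(X)=\Hom_\g(M(\lm),X\otimes E).
\]
We write $\Ker F_\lm$ for the Serre subcategory of modules that it kills.

\begin{rem}
The paper \cite{AS} works with $\mathfrak{sl}_n$. Its category $\cO$ is the direct
summand of ours on which the identity matrix acts by zero. Its functor $F_\lm$ is
our $F_{\lm+(\ell/n,\dots,\ell/n)}$, which kills the complementary summand. So
Theorem \ref{th:main} applies to it, with this shift of $\lm$.
\end{rem}

\section{The algebra $A_\ell$}

\subsection{Generators and relations}
Since $\Delta(Z)$ is central in $A_\ell$, there is a homomorphism
\[
\Phi:Z\otimes H_\ell\to A_\ell,\qquad z\otimes h\mapsto\Delta(z)h.
\]
Let $I$ be the two-sided ideal of $Z\otimes H_\ell$ generated by the coefficients
of $a_k\rmd(c,p_k)$ for $k=1,\dots,\ell$. This section is devoted to the next
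theorem.

\begin{thm}\label{th:pres}
The homomorphism $\Phi$ is surjective, and its kernel is $I$.
\end{thm}

We first check the relations.

\begin{lem}\label{lem:rel}
We have $\Phi(I)=0$.
\end{lem}

\begin{proof}
By Theorem \ref{th:A1}(iv), it suffices to show that the coefficients of
$a_k\rmd(c,p_k)$ kill $X\otimes E$ for each finite-dimensional rational
$G$-module $X$. After decomposing $X\otimes V^{\otimes(\ell-k)}$ into simple
modules, we may assume that $k=\ell$ and $X=L(\mu)$.

Apply Pieri's rule $k$ times. Then $L(\mu)\otimes V^{\otimes k}$ becomes a direct
sum of modules $L(\nu)$ indexed by chains $\mu=\nu^0,\nu^1,\dots,\nu^k=\nu$ with
$\nu^i=\nu^{i-1}+\epsilon_{j_i}$. The Casimir element acts on $L(\nu)$ by
$(\nu',\nu')-(\rho,\rho)$ and on $V$ by $n$. Hence $y_i$ acts on the summand
belonging to a chain by
\[
\tfrac12\bigl(((\nu^i)',(\nu^i)')-((\nu^{i-1})',(\nu^{i-1})')-n\bigr)
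+\tfrac{n-1}2=(\nu^i)'_{j_i}-1 .
\]
Suppose that $a_k$ is non-zero on the $L(\nu)$-isotypic component. Then $L(\nu)$
occurs in $L(\mu)\otimes\bigwedge^kV$, so $\nu-\mu=\sum_{j\in J}\epsilon_j$ with
$|J|=k$. In every chain ending at $\nu$, the indices $j_1,\dots,j_k$ are the
distinct elements of $J$. So $p_k(u)$ acts on the whole component by
$\prod_{j\in J}(u-\nu'_j+1)$. This divides $f_\nu(u)$, by which $\Delta(c(u))$
acts. The remainder therefore acts by zero.
\end{proof}

\subsection{The graded algebras}
Give $U$ its usual filtration, and identify $\operatorname{gr}U$ with $\C[\g]$ by
the trace form. The symbol of an element of $A_\ell$ is then a $G$-equivariant
polynomial map $\g\to\End E$. The algebra $\bar Z=\operatorname{gr}Z=\C[\g]^G$ is
generated by the functions $t_j(x)=\tr(x^j)$, $j\ge1$; we put $t_0=n$. The symbols
of the coefficients of $c(u)$ are the coefficients of $\bar c(u)=\det(u-x)$.

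For $m\ge0$ define a graded algebra
\[
T_m=\bar Z\otimes(\C[x_1,\dots,x_m]\rtimes W_m),\qquad
wx_iw^{-1}=x_{w(i)},\quad\deg x_i=1 .
\]
Let $\ev$ be the $\bar Z$-algebra homomorphism from $T_m$ to the algebra of
equivariant polynomial maps $\g\to\End V^{\otimes m}$ under which $w$ permutes the
factors and $x_i$ becomes
$x\mapsto1^{\otimes(i-1)}\otimes x\otimes1^{\otimes(m-i)}$. Filter $Z\otimes H_\ell$
by giving each $y_i$ degree one. Its associated graded algebra is $T_\ell$. The
symbol of \eqref{eq:y} is $\ev(x_i)$, and $\Delta(z)$ has the same symbol as
$z\otimes1$. Thus $\operatorname{gr}\Phi=\ev$.

For $J\subseteq\{1,\dots,m\}$, let $T_J\subseteq T_m$ be the subalgebra generated by
$\bar Z$, the $x_j$ with $j\in J$, and the permutations of $J$. Put
\[
N_J=\{R\in T_J\mid R=a_JRa_J,\ \ev(R)=0\}.
\]
This space does not depend on $m$. We have $N_\emptyset=0$ and
$wN_Jw^{-1}=N_{w(J)}$. Let $\bar I_m\subseteq\Ker\ev$ be the two-sided ideal of
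$T_m$ generated by all the $N_J$.

\begin{lem}\label{lem:NJ}
The space $N_J$ lies in the ideal generated by the coefficients of
$a_J\rmd\bigl(\bar c,\prod_{j\in J}(u-x_j)\bigr)$.
\end{lem}

\begin{proof}
We may take $J=\{1,\dots,k\}$ and $m=k\geq1$. If $k>n$, one of the coefficients is
$a_J$ and the claim is clear. Let $k\le n$. Any $R\in N_J$ can be written as
$qa_J$, with $q\in\bar Z[x_1,\dots,x_k]$ symmetric in the $x_i$. Let
\[
\varphi:\bar Z[x_1,\dots,x_k]\to\C[z_1,\dots,z_n]
\]
be the homomorphism that restricts invariants to the matrices
$\operatorname{diag}(z_1,\dots,z_n)$ and sends $x_i$ to $z_i$. The value of $\ev(R)$
at such a matrix multiplies the exterior product of the first $k$ basis vectors
by $\varphi(q)$. Hence $\varphi(q)=0$.

Write $\bar c=Q\cdot\prod_{i\le k}(u-x_i)+r$ with $\deg r<k$, and let $\mathfrak a$
be the ideal of $\bar Z[x_1,\dots,x_k]$ generated by the coefficients of $r$. Then
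$\varphi(Q)=\prod_{i>k}(u-z_i)$ and $\varphi(\mathfrak a)=0$. The coefficients of
$\bar c$ generate $\bar Z$. So the quotient by $\mathfrak a$ is generated by
$x_1,\dots,x_k$ and the $n-k$ non-leading coefficients of $Q$. Their images under
$\varphi$ are algebraically independent. Therefore $\Ker\varphi=\mathfrak a$, and
$q\in\mathfrak a$. Since the coefficients of $r$ commute with $a_J$, the lemma
follows.
\end{proof}

\subsection{Partial traces}
Let $m\ge1$ and put $s_{mm}=1$. As a right $T_{m-1}$-module, $T_m$ is free on the
elements $s_{im}x_m^j$ with $1\le i\le m$ and $j\ge0$. Define a right
$T_{m-1}$-linear map $\tau:T_m\to T_{m-1}$ by
\begin{equation}\label{eq:tau}
\tau(x_m^j)=t_j,\qquad \tau(s_{im}x_m^j)=x_i^j\quad(i<m).
\end{equation}

\begin{lem}\label{lem:tau}
\textup{(i)} The map $\tau$ is also left $T_{m-1}$-linear.

\textup{(ii)} $\tau(x_mh)=\tau(hx_m)$ for $h\in T_m$.

\textup{(iii)} $\ev(\tau(h))$ is the trace of $\ev(h)$ over the last factor of
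$V^{\otimes m}$.

\textup{(iv)} $\tau(\bar I_m)\subseteq\bar I_{m-1}$.
\end{lem}

\begin{proof}
It is enough to check (i)--(iii) on the basis. They are clear for $x_m^j$, which
commutes with $T_{m-1}$. Let $i<m$. For $w\in W_{m-1}$ and $k\ne i,m$ we have
\begin{align*}
w\cdot s_{im}x_m^j&=s_{w(i)m}x_m^jw,& x_k\cdot s_{im}x_m^j&=s_{im}x_m^jx_k,\\
x_i\cdot s_{im}x_m^j&=s_{im}x_m^{j+1},& x_m\cdot s_{im}x_m^j&=s_{im}x_m^jx_i .
\end{align*}
The first three formulas give (i), and the last gives (ii). Part (iii) holds
because $s_{im}x_m^j=x_i^js_{im}$ and the partial trace of a flip is the identity.

We prove (iv). Permutations can be moved to the right past the spaces $N_J$. So
$\bar I_m$ is spanned by the elements $x^\alpha Rs_{im}x_m^jh$, where $x^\alpha$ is
a monomial, $R\in N_J$ for some $J$, and $h\in T_{m-1}$. By (i) and (ii) it suffices
to show that $\tau(Rs_{im}x_m^j)\in\bar I_{m-1}$ for all $i\le m$ and $j\ge0$. There
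are three cases.

If $m\notin J$, then $R\in\bar I_{m-1}$ and we apply (i).

If $m\in J$ and $i\notin J$, put $R'=s_{im}Rs_{im}$. It lies in $N_{J'}$ for
$J'=(J\setminus\{m\})\cup\{i\}$, hence in $\bar I_{m-1}$. We get
$\tau(Rs_{im}x_m^j)=\tau(s_{im}x_m^jR')=x_i^jR'$.

If $m\in J$ and $i\in J$, then $Rs_{im}=\pm R$. Put $J'=J\setminus\{m\}$ and
$R'=\tau(Rx_m^j)$. Then $R'\in T_{J'}$ by \eqref{eq:tau}, $R'=a_{J'}R'a_{J'}$ by (i),
and $\ev(R')=0$ by (iii). So $R'\in N_{J'}$.
\end{proof}

\begin{pr}\label{pr:graded}
Every equivariant polynomial map $\g\to\End E$ lies in $\ev(T_\ell)$. The kernel
of $\ev$ on $T_\ell$ is $\bar I_\ell$.
\end{pr}

\begin{proof}
Fix a degree $d$. Call the letters $\ell+1,\dots,\ell+d$ \emph{new}, and let
$W'\subseteq W_{\ell+d}$ be the group of their permutations. To
$B\in\End V^{\otimes(\ell+d)}$ attach the map
\begin{equation}\label{eq:polar}
x\mapsto\tr_{\mathrm{new}}\bigl(B\,(1^{\otimes\ell}\otimes x^{\otimes d})\bigr),
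\end{equation}
where the trace is over the new factors. By polarization, this is a
$G$-equivariant bijection from the operators $B$ commuting with $W'$ to the
homogeneous polynomial maps $\g\to\End E$ of degree $d$.

For $b\in\C[W_{\ell+d}]$ put $[b]=\tau^d(b\,x_{\ell+1}\cdots x_{\ell+d})\in T_\ell$.
By Lemma \ref{lem:tau}(iii), $\ev[b]$ is the map \eqref{eq:polar} for $B=b$. The
first assertion now follows from Theorem \ref{th:A2}(i).

Next we compute $[\pi]$ for a permutation $\pi$. Represent a monomial
$wx^\alpha\in T_m$ by the graph with an arrow $i\to w(i)$ of weight $\alpha_i$ for
each $i$. If $w(m)=m$, then $\tau$ deletes the loop at $m$ and multiplies by
$t_{\alpha_m}$. Otherwise let $w(k)=m$ and $w(m)=i$. Then $w=s_{im}w'$ with
$w'\in W_{m-1}$ and $w'(k)=i$, and
\[
\tau(wx^\alpha)=w'x_k^{\alpha_m}\prod_{j<m}x_j^{\alpha_j}.
\]
So $\tau$ replaces $k\to m\to i$ by one arrow carrying the sum of the two weights.
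It follows that $[\pi]$ is obtained from the graph of $\pi$ by erasing the new
vertices. The weight of a resulting arrow is the number of new vertices erased
from it, and a cycle consisting of $j$ new vertices becomes a factor $t_j$.

This description shows that $[\pi]$ is unchanged when $\pi$ is conjugated by $W'$.
It also shows that each product $t_{j_1}\cdots t_{j_r}wx^\alpha\in T_\ell$ of degree
$d$, with all $j_s\ge1$, equals $[\pi]$ for some $\pi$. By averaging, each
homogeneous $h\in T_\ell$ of degree $d$ equals $[b]$ for some $b$ commuting with
$W'$.

Suppose that $\ev(h)=0$. Then $b$ acts by zero on $V^{\otimes(\ell+d)}$, by the
bijection above. By Theorem \ref{th:A2}(i), either $b=0$, or $\ell+d>n$ and $b$
lies in the ideal generated by $a_J$ for $J=\{1,\dots,n+1\}$. Since $a_J\in N_J$, we
have $b\in\bar I_{\ell+d}$ in both cases. Lemma \ref{lem:tau}(iv) gives
$h\in\bar I_\ell$.
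\end{proof}

\subsection{Proof of Theorem \ref{th:pres}}
Since $\operatorname{gr}\Phi=\ev$, surjectivity follows from Proposition
\ref{pr:graded} by induction on the degree.

The coefficient of $u^j$ in $a_k\rmd(c,p_k)$ has filtration degree at most $n-j$.
Its class in degree $n-j$ is the coefficient of $u^j$ in
\[
a_k\rmd\Bigl(\bar c,\prod_{i>\ell-k}(u-x_i)\Bigr).
\]
All subsets of size $k$ are conjugate under $W_\ell$. Hence
$\operatorname{gr}I\supseteq\bar I_\ell=\Ker\ev$, by Lemma \ref{lem:NJ} and
Proposition \ref{pr:graded}.

Now let $h\in\Ker\Phi$ have degree $d$. Its symbol lies in $\Ker\ev$, so there is
$h'\in I$ such that $h-h'$ has degree less than $d$. By Lemma \ref{lem:rel},
$h-h'\in\Ker\Phi$. Induction on $d$ gives $h\in I$. \qed

\section{The image of the category $\cO$}\label{s:image}

\subsection{The main theorem}
Let $\End(F_\lm)$ be the algebra of natural endomorphisms of $F_\lm$, regarded as
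a functor to vector spaces.

\begin{thm}\label{th:main}
Let $\lm$ be a dominant weight of $\gl_n$.

\textup{(i)} The action of $H_\ell$ gives an isomorphism
$H_\ell/I_{f_\lm}\cong\End(F_\lm)$. This algebra has dimension
\[
\sum_{\ell_1+\dots+\ell_n=\ell}\Bigl(\frac{\ell!}{\ell_1!\cdots\ell_n!}\Bigr)^2 .
\]

\textup{(ii)} The functor $F_\lm$ induces an equivalence
\[
\cO/\Ker F_\lm\ \xrightarrow{\ \sim\ }\
\{Y\in\Rep(H_\ell)\mid f_Y\text{ divides }f_\lm\},
\]
where the right side is a full subcategory of $\Rep(H_\ell)$.

\textup{(iii)} For $X\in\cO$, every $H_\ell$-submodule of $F_\lm(X)$ equals
$F_\lm(X')$ for some submodule $X'\subseteq X$.
\end{thm}

For simple $X$, part (iii) is the simplicity theorem of \cite{AS,Su}. The simple
objects of $\Ker F_\lm$ were determined by Suzuki (Theorem \ref{th:A4}), so both
sides of (ii) are explicit. We do not use Theorem \ref{th:A4} in the proof.

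\subsection{Proof of Theorem \ref{th:main}}
Put $M=M(\lm)$, $P=M\otimes E^*$, $N=E^*\otimes E$ and $\mm=\Ker\chi_\lm$. Let
$\omega\in N$ be the canonical invariant tensor, and let $\iota\in F_\lm(P)$ be the
map $m\mapsto m\otimes\omega$. The module $P$ is projective, and the pair
$(P,\iota)$ represents $F_\lm$. Hence $\End(F_\lm)\cong\End_\g(P)^{\mathrm{op}}$, and
evaluation at $\iota$ is a bijection
\[
\End(F_\lm)\to F_\lm(P)=\Hom_\g(M,M\otimes N).
\]
By Theorem \ref{th:pres} and \eqref{eq:c}, we have
$H_\ell/I_{f_\lm}\cong A_\ell/A_\ell\Delta(\mm)$. So for (i) we must show that
\begin{equation}\label{eq:key}
A_\ell/A_\ell\Delta(\mm)\to\Hom_\g(M,M\otimes N),\qquad a\mapsto a\circ\iota
\end{equation}
is bijective.

Regard $U$ as a left $\g$-module. Then $U\otimes\End E$ acts on
$(U\otimes E^*)\otimes E=U\otimes N$, and this action commutes with right
multiplication on $U$. Define
\[
\Psi:U\otimes\End E\to U\otimes N,\qquad\Psi(a)=a(1\otimes\omega).
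\]
This map is $G$-equivariant for the adjoint action on $U$. It preserves the
filtrations, and its associated graded map is induced by the isomorphism
$\End E\cong N$. So $\Psi$ is bijective. Since $\omega$ is invariant,
\[
\Psi(a\Delta(v))=a(v\otimes\omega)=\Psi(a)\,v\qquad(v\in U).
\]
As $G$ is reductive, $\Psi$ induces a bijection
\[
A_\ell/A_\ell\Delta(\mm)\cong\bigl((U/U\mm)\otimes N\bigr)^G .
\]
For $m\in M$, naturality with respect to the map $U\to M$, $v\mapsto vm$, gives
$(a\circ\iota)(m)=\Psi(a)m$. Thus \eqref{eq:key} is identified with the map
\[
\bigl((U/U\mm)\otimes N\bigr)^G\to\Hom_\g(M,M\otimes N)
\]
given by the action of $U$ on $M$. It is injective by Theorem \ref{th:A1}(ii). Its
source has dimension $\dim N_0$ by Theorem \ref{th:A1}(iii). By Theorem
\ref{th:A1}(i), its target has dimension
\[
[M\otimes N:L(\lm)]=\sum_\nu\dim N_\nu\,[M(\lm+\nu):L(\lm)]=\dim N_0 .
\]
So \eqref{eq:key} is bijective. Finally $\dim N_0=\sum_\nu(\dim E_\nu)^2$, which is
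the stated sum. This proves (i).

By Lemma \ref{lem:min}, the right side of (ii) is the category of
finite-dimensional modules over $H_\ell/I_{f_\lm}=\End_\g(P)^{\mathrm{op}}$. So (ii)
follows from Theorem \ref{th:A3}, which also gives
\begin{equation}\label{eq:inverse}
F_\lm(P\otimes_{H_\ell}Y)\cong Y\qquad\text{whenever }f_Y\mid f_\lm .
\end{equation}
For a submodule $Y\subseteq F_\lm(X)$, let $X'$ be the image of the adjoint map
$P\otimes_{H_\ell}Y\to X$. Exactness and \eqref{eq:inverse} give $F_\lm(X')=Y$. This
proves (iii). \qed

\subsection{Consequences}
Every monic polynomial of positive degree is some $f_\lm$, and $f_Y\ne1$ when
$Y\ne0$. We obtain the following.

\begin{cor}\label{cor:all}
Let $Y\ne0$ be a finite-dimensional $H_\ell$-module. There exist a dominant weight
$\lm$ of $\gl_n$ and $X\in\cO$ with $F_\lm(X)\cong Y$ if and only if
$n\ge\deg f_Y$. The possible $\lm$ are those with $f_Y\mid f_\lm$, and one can take
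\[
X=\bigl(M(\lm)\otimes(V^*)^{\otimes\ell}\bigr)\otimes_{H_\ell}Y.
\]
\end{cor}

Since \eqref{eq:inverse} is natural, every homomorphism in $\Rep(H_\ell)$ also
comes from a homomorphism in some $\cO$.

The next two statements use the notation of \S\ref{ss:A4}.

\begin{cor}
If $Y$ is the simple module with multisegment
$\{[\alpha_1,\beta_1],\dots,[\alpha_r,\beta_r]\}$, then
$f_Y=\prod_{j=1}^r(u-\beta_j)$.
\end{cor}

\begin{proof}
Write $Y=\cL(\lm,\mu)$ with $\lm$ a dominant weight of $\gl_r$ and
$f_\lm=\prod_j(u-\beta_j)$. As $Y$ is a quotient of $F_\lm(M(\mu))$, the polynomial
$f_Y$ divides $f_\lm$. Now write $f_Y=f_\nu$ with $\nu$ dominant. Then $Y$ lies in
the image of $F_\nu$, so $Y\cong F_\nu(L(\eta))\cong\cL(\nu,\eta)$ for some $\eta$.
The multisegment of this module has at most $\deg f_Y$ members. Hence
$r\le\deg f_Y$.
\end{proof}

For any weight $\mu$ put $S_\mu=(W_n\circ\mu)\cap(\mu+\Z^n)$. Let $\cO_\mu$ be the
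block of $\cO$ whose simple objects are the $L(\nu)$ with $\nu\in S_\mu$.

\begin{cor}
Let $\lm$ be dominant, with $\lm'_1,\dots,\lm'_n$ distinct. Suppose that $\lm-\nu$
is a weight of $V^{\otimes\ell}$ for every $\nu\in S_\mu$. Then $F_\lm$ is an
equivalence from $\cO_\mu$ to the category of those $Y\in\Rep(H_\ell)$ such that
$f_Y\mid f_\lm$ and all composition factors of $Y$ have the central character of
$\cM(\lm,\mu)$. Such $\lm$ and $\ell$ exist for every $\mu$.
\end{cor}

\begin{proof}
By Theorem \ref{th:A4}, no simple object of $\cO_\mu$ is killed. So $\cO_\mu$ is a
direct summand of $\cO/\Ker F_\lm$. It remains to show that a non-zero
$\cM(\lm,\nu)$ has the central character of $\cM(\lm,\mu)$ exactly when
$\nu\in S_\mu$.

The coefficients of $p_\ell(u)$ generate the center of $H_\ell$, and a monic
polynomial $p$ is determined by $p(u)/p(u-1)$. On $\cM(\lm,\nu)$ we have
\[
\frac{p_\ell(u)}{p_\ell(u-1)}=\prod_{j=1}^n\frac{u-\nu'_j}{u-\lm'_j}.
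\]
So the central characters agree if and only if $\nu\in W_n\circ\mu$. The condition
$\nu-\mu\in\Z^n$ holds automatically. For the last assertion take
$\lm=\mu+(m_1,\dots,m_n)$ with integers $m_1\gg\dots\gg m_n\gg0$, and
$\ell=\sum m_j$.
\end{proof}

\section{Images of simple Harish-Chandra modules}

\subsection{Classical symmetric pairs}
We now change the meaning of $G$. Let $(G,K,\xi)$ be one of the following. A
\emph{form} means a non-degenerate symmetric or alternating bilinear form on $V$,
and $x^*$ denotes the adjoint of $x\in\End V$.

\smallskip
(I) $G=GL(V)$, $\xi\in GL(V)$ satisfies $\xi^2=1$, and $K$ is the centralizer of
$\xi$.

\smallskip
(II) $G=GL(V)$, $K$ is the isometry group of a form, and $\xi=1$.

\smallskip
(III) $G$ is the isometry group of a form, $\xi\in GL(V)$ satisfies $\xi^2=1$ and
$\xi^*=\pm\xi$, and $K$ is the centralizer of $\xi$ in $G$.

\smallskip\noindent
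The corresponding real groups are $U(p,q)$ in case (I), $GL(n,\R)$ and
$GL(m,\mathbb H)$ in case (II), and $O(p,q)$, $Sp(p,q)$, $Sp(2m,\R)$, $O^*(2m)$ in
case (III).

Equip $\g=\operatorname{Lie}G$ with the invariant form $\tr(xy)$ in cases (I) and
(II), and with $\frac12\tr(xy)$ in case (III). Let $\pp$ be the orthogonal
complement of $\kk=\operatorname{Lie}K$. In case (II) it consists of the
self-adjoint matrices. In the other cases it consists of the $x\in\g$ with
$\xi x=-x\xi$. Put $U=U(\g)$ and $Z=U^G$.

Fix a $K$-invariant linear form $\chi$ on $\kk$. Let $\cC_\chi$ be the category of
$\g$-modules $X$ with a locally finite rational action of $K$, such that the map
$\g\otimes X\to X$ is $K$-equivariant and the differential of the $K$-action is
$b\mapsto b-\chi(b)$. For $X\in\cC_\chi$ put
\[
\Gamma_\ell(X)=(X\otimes V^{\otimes\ell})^K .
\]
This functor is exact. If $X$ is an ordinary $(\g,K)$-module and $\mu$ is a
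character of $K$, then $X\otimes\mu^{-1}\in\cC_{d\mu}$, and its image is
$\Hom_K(\mu,X\otimes V^{\otimes\ell})$.

In case (I) put $\cC_\chi^\ell=\cC_\chi$. In cases (II) and (III), let
$\cC_\chi^\ell$ be the Serre subcategory defined by $\Gamma_{\ell-2}(X)=0$, with the
convention $\Gamma_{-1}=0$.

\subsection{The Hecke algebra action}
We recall the construction of \cite{EFM,CT1,CT2} in the generality that we need.
Define $E$, $\Delta$ and $\Omega_{ij}$ as before, using the invariant form just
chosen. A subscript $i$ will indicate the $i$-th tensor factor.

When a form on $V$ is given, let $e\in\End(V\otimes V)$ be obtained from the flip by
taking adjoints in the second factor. It has rank one and factors through the
form $V\otimes V\to\C$. For $i,j\ge1$ we have $\Omega_{ij}=s_{ij}$ in cases (I) and
(II), and $\Omega_{ij}=s_{ij}-e_{ij}$ in case (III).

Let $\{b\}$ and $\{b^\vee\}$ be dual bases of $\kk$. Since $\End_KV$ is spanned by
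$1$ and $\xi$, we can fix $\alpha,\beta\in\C$ with
\[
\sum_b\bigl(\chi(b)b^\vee-b^\vee b\bigr)=\alpha+\beta\xi\quad\text{on }V.
\]
In case (II) put $\bH_\ell=H_\ell$. In cases (I) and (III), let $\bH_\ell$ be the
graded Hecke algebra of type $B_\ell$ with parameter $\beta$. It is generated by the
group of signed permutations, with sign changes $\xi_1,\dots,\xi_\ell$, and by
commuting elements $y_1,\dots,y_\ell$. The relations are \eqref{eq:H} and
\begin{equation}\label{eq:B}
\xi_\ell y_i=y_i\xi_\ell\quad(i<\ell),\qquad \xi_\ell y_\ell+y_\ell\xi_\ell=2\beta .
\end{equation}

\begin{lem}\label{lem:action}
Let $X\in\cC_\chi^\ell$. The operators $e_{ij}$, when defined, vanish on
$\Gamma_\ell(X)$. The operators $s_{ij}$, $\xi_i$ and
$y_i=\sum_{0\le j<i}\Omega_{ji}-\alpha$ make $\Gamma_\ell(X)$ an $\bH_\ell$-module.
\end{lem}

\begin{proof}
All these operators commute with $K$. On $\Gamma_\ell(X)$ the operator $e_{ij}$
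factors through $\Gamma_{\ell-2}(X)=0$. The $y_i$ commute with each other because
the Casimir tensor is invariant. We have $y_{i+1}=s_iy_is_i+\Omega_{i,i+1}$, and
$s_i$ commutes with the remaining $y_j$. This gives \eqref{eq:H}.

In cases (I) and (III), the first relation in \eqref{eq:B} is clear. Conjugation by
$\xi$ is $1$ on $\kk$ and $-1$ on $\pp$, so
\[
y_\ell+\xi_\ell y_\ell\xi_\ell=2\sum_b b^\vee_\ell\,(\Delta(b)-b_\ell)-2\alpha .
\]
On $\Gamma_\ell(X)$ we have $\Delta(b)=\chi(b)$ for $b\in\kk$. So the right side acts
as $2\beta\xi_\ell$, which gives the second relation.
\end{proof}

\subsection{Images of simple modules}
For a character $\gamma$ of $Z$, let $\cC^\ell_{\chi,\gamma}$ be the full subcategory
of $\cC_\chi^\ell$ on which $Z$ acts by $\gamma$. By Dixmier's form of Schur's lemma,
every simple object of $\cC_\chi^\ell$ lies in one of these subcategories.

\begin{thm}\label{th:real}
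\textup{(i)} For $X\in\cC^\ell_{\chi,\gamma}$, every $\bH_\ell$-submodule of
$\Gamma_\ell(X)$ equals $\Gamma_\ell(X')$ for some subobject $X'\subseteq X$. In
particular, if $X\in\cC_\chi^\ell$ is simple, then $\Gamma_\ell(X)$ is simple or zero.

\textup{(ii)} The functor $\Gamma_\ell$ induces a fully faithful functor from
$\cC^\ell_{\chi,\gamma}/\Ker\Gamma_\ell$ to the category of $\bH_\ell$-modules.

\textup{(iii)} If $X_1,X_2\in\cC^\ell_{\chi,\gamma}$ are simple and
$\Gamma_\ell(X_1)\cong\Gamma_\ell(X_2)\ne0$, then $X_1\cong X_2$.
\end{thm}

\begin{rem}
Case (I) is the functor of \cite{EFM}, and there is no condition on $X$, $\ell$ or
$\chi$. In cases (II) and (III), $V$ is a faithful self-dual $K$-module. So any
simple $X\in\cC_\chi$ with $X^K=0$ has a least $\ell\ge1$ with $\Gamma_\ell(X)\ne0$,
and for this $\ell$ the $\bH_\ell$-module $\Gamma_\ell(X)$ is simple. For $GL(n,\R)$
and $\ell=n$, compare \cite[Theorem 1.1]{CT2}.
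\end{rem}

In the next statement, $F$ is the functor of Ciubotaru and Trapa, and the notation
is that of \S\ref{ss:A5}.

\begin{cor}\label{cor:CT}
Let $G_\R$ be $GL(n,\R)$, $U(p,q)$, $Sp(2n,\R)$ or $O(p,q)$. Then $F$ induces a
bijection from the isomorphism classes of simple subquotients $X$ of spherical
principal series with $F(X)\ne0$ to the isomorphism classes of all simple
$\bH(G_\R)$-modules. For such $X$ and every dominant $\nu$,
\[
[X^\R(\nu):X]=[X^{\bH}(\nu):F(X)] .
\]
\end{cor}

\subsection{Proofs of Theorem \ref{th:real} and Corollary \ref{cor:CT}}
We need two lemmas. In both, the elements $e_{ij}$ are to be omitted in case (I).

\begin{lem}\label{lem:FFT}
The algebra of $K$-equivariant polynomial maps $\pp\to\End E$ is generated by the
maps $t_j$ and $x_i$ and the constants $\xi_i$, $s_{ij}$, $e_{ij}$.
\end{lem}

\begin{proof}
Since $K$ is reductive, an equivariant map of degree $d$ on $\pp$ is the
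restriction of a map \eqref{eq:polar} with $B\in\End_KV^{\otimes(\ell+d)}$. By
Theorem \ref{th:A2}(ii), we may assume that $B$ is a diagram whose strands are
labelled by $1$ or $\xi$.

Insert $x$ in the last $d$ positions and close them up. The result is a diagram
with $\ell$ strands together with some closed loops. Each strand and each loop
carries a word in $x$ and $\xi$ and, in cases (II) and (III), their adjoints. For
$x\in\pp$ we have $\xi x=\pm x\xi$, and in those two cases $x^*=\pm x$ and
$\xi^*=\pm\xi$. The signs do not depend on $x$. So each word equals $\pm x^j$ or
$\pm\xi x^j$.

Slide each word to an end of its strand. Up to sign, the labelled diagram becomes
an unlabelled one, multiplied on both sides by products of the $x_i$ and $\xi_i$.
An unlabelled diagram is, up to sign, a product of the $s_{ij}$ and $e_{ij}$. A loop
contributes $\pm t_j$ or $\pm\tr(\xi x^j)$. In case (II) these are the same. In the
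other cases $\tr(\xi x^j)$ is constant for $j=0$, and it vanishes for $j\ge1$ because
$\tr(\xi x^j)=\tr(x\xi x^{j-1})=-\tr(\xi x^j)$.
\end{proof}

Put $A=(U\otimes\End E)^K$. Let $D\subseteq A$ be the subalgebra generated by
$Z\otimes1$ and the elements $\Omega_{0i}$, $\xi_i$, $s_{ij}$, $e_{ij}$. Let
$\mathcal J$ be the left ideal of $U\otimes\End E$ generated by the $K$-stable space
$\kk_\chi=\{\Delta(b)-\chi(b)\mid b\in\kk\}$.

\begin{lem}\label{lem:gen}
We have $A=D+\mathcal J^K$.
\end{lem}

\begin{proof}
Identify $\operatorname{gr}U$ with $\C[\g]$ by the invariant form. The symbol of
$\Omega_{0i}$ is $x_i$. The function $t_j$ is the symbol of its symmetrization,
which lies in $Z$.

Let $a\in A$ have degree at most $d$. By Lemma \ref{lem:FFT} there is $a'\in D$, of
degree at most $d$, such that the class of $a-a'$ in degree $d$ vanishes on $\pp$.
The ideal of $\pp$ in $\C[\g]=S(\g)$ is generated by $\kk$. So this class is also the
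class of an element
\[
a''\in(U_{\le d-1}\otimes\End E)\,\kk_\chi .
\]
The class is $K$-invariant, so we may take $a''$ to be $K$-invariant. Then
$a-a'-a''\in A$ has degree less than $d$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:real}]
(i) On $\Gamma_\ell(X)$, the ideal $\mathcal J$ and the $e_{ij}$ act by zero, $Z$
acts by scalars, and $\Omega_{0i}=y_i+\alpha-\sum_{1\le j<i}s_{ji}$. By Lemma
\ref{lem:gen}, any $\bH_\ell$-submodule $Y$ of $\Gamma_\ell(X)$ is therefore stable
under $A$.

The subspace $(U\otimes\End E)Y$ of $X\otimes E$ is stable under $U\otimes\End E$ and
under $K$. So it equals $X'\otimes E$ for a subobject $X'$ of $X$. Take
$K$-invariants in the surjection $(U\otimes\End E)\otimes Y\to X'\otimes E$. This gives
$\Gamma_\ell(X')=AY=Y$.

(ii) The induced functor is exact and kills no non-zero object, so it is faithful.
Let $\phi:\Gamma_\ell(X_1)\to\Gamma_\ell(X_2)$ be an $\bH_\ell$-homomorphism. By (i),
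its graph equals $\Gamma_\ell(S)$ for some $S\subseteq X_1\oplus X_2$. Let
$\pi_i:S\to X_i$ be the projections. The map $\Gamma_\ell(\pi_1)$ is bijective, so
$\pi_1$ is invertible in the quotient category. The morphism $\pi_2\pi_1^{-1}$ is
sent to $\phi$.

(iii) Let $\phi$ be an isomorphism and take $S$ as above. Both $\pi_i$ are non-zero,
hence surjective. The graph of $\phi$ meets each $\Gamma_\ell(X_i)$ in zero. So
$S\cap X_i\ne X_i$, and hence $S\cap X_i=0$. Thus both $\pi_i$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CT}]
Let $X$ be a simple subquotient of a spherical principal series. By Theorem
\ref{th:A5}(i), $X\otimes\mu_0^{-1}$ lies in $\cC^k_{d\mu_0}$. So $F(X)$ is simple or
zero, by Theorem \ref{th:real}(i).

Apply $F$ to a composition series of $X^\R(\nu)$. By Theorem \ref{th:A5}(ii), the
non-zero factors obtained are the composition factors of $X^{\bH}(\nu)$. By Theorem
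\ref{th:A5}(iii), every simple $\bH(G_\R)$-module arises in this way.

If $F(X)\ne0$, its central character determines the orbit $W_\R\nu$, and this orbit
determines the action of $Z$ on $X$. So injectivity follows from Theorem
\ref{th:real}(iii). Comparing the two composition series now gives the
multiplicity formula.
\end{proof}

\appendix
\section{Results quoted from the literature}

\subsection{The enveloping algebra of $\gl_n$}
Here $G=GL_n$, and $N$ is a finite-dimensional rational $G$-module with weight
spaces $N_\nu$. For (i) see \cite[Chapter 3]{Hu}. For (ii)--(iv), due to Duflo,
Kostant and Harish-Chandra respectively, see \cite[Chapters 2 and 8]{Di}.

\begin{thm}\label{th:A1}
\textup{(i)} The module $M(\lm)\otimes N$ has a filtration by Verma modules in which
$M(\lm+\nu)$ occurs $\dim N_\nu$ times. If $\lm$ is dominant, then $M(\lm)\otimes N$
is projective in $\cO$, the module $M(\lm)$ is the projective cover of $L(\lm)$, and
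$[M(\mu):L(\lm)]=\delta_{\lm\mu}$.

\textup{(ii)} The annihilator of $M(\lm)$ in $U$ is $U\Ker\chi_\lm$.

\textup{(iii)} $\dim\bigl((U/U\Ker\chi_\lm)\otimes N\bigr)^G=\dim N_0$.

\textup{(iv)} An element of $U$ that kills every such $N$ is zero.
\end{thm}

\subsection{Classical invariant theory}
See \cite{GW}. Part (ii) is the first fundamental theorem for $GL$, $O$ and $Sp$,
applied to the eigenspaces of $\xi$.

\begin{thm}\label{th:A2}
\textup{(i)} The map $\C[W_m]\to\End_{GL(V)}V^{\otimes m}$ is surjective. It is
injective for $m\le n$. For $m>n$ its kernel is generated by $a_{\{1,\dots,n+1\}}$.

\textup{(ii)} The space $\End_KV^{\otimes m}$ is spanned by diagrams whose strands are
labelled by $1$ or $\xi$. These are permutation diagrams in case \textup{(I)}, and
Brauer diagrams for the given form in cases \textup{(II)} and \textup{(III)}.
\end{thm}

\subsection{Quotient categories}
The following is a standard case of \cite[Chapter III]{Ga}.

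\begin{thm}\label{th:A3}
Let $P\in\cO$ be projective and put $B=\End_\g(P)^{\mathrm{op}}$. The functor
$\Hom_\g(P,-)$ induces an equivalence from the quotient of $\cO$ by its kernel to the
category of finite-dimensional $B$-modules. Its left adjoint is $P\otimes_B-$, and
the unit of the adjunction is an isomorphism.
\end{thm}

\subsection{Standard modules}\label{ss:A4}
A segment $[\alpha,\beta]$ of length $m=\beta-\alpha+1\in\Z_{\ge0}$ defines a
one-dimensional $H_m$-module, on which $W_m$ acts trivially and $y_i$ acts by
$\alpha+i-1$. Let $\lm$ be dominant. If $\lm-\mu$ is a weight of $V^{\otimes\ell}$, let
$\cM(\lm,\mu)$ be the $H_\ell$-module induced from the segments
$[\mu'_j,\lm'_j-1]$, $j=1,\dots,n$. Otherwise put $\cM(\lm,\mu)=0$.

A non-zero $\cM(\lm,\mu)$ has a unique simple quotient $\cL(\lm,\mu)$. Its
\emph{multisegment} is the multiset of the non-empty segments above. Simple
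$H_\ell$-modules are classified by their multisegments (\cite{Ze}; see
\cite[\S2.3]{Su}).

\begin{thm}[{\cite{AS}, \cite[Theorems 3.2.1 and 3.2.2]{Su}}]\label{th:A4}
For dominant $\lm$ we have $F_\lm(M(\mu))\cong\cM(\lm,\mu)$. The module
$F_\lm(L(\mu))$ is non-zero if and only if $\lm-\mu$ is a weight of $V^{\otimes\ell}$
and $\mu'_i-\mu'_j\le0$ for all $i<j$ with $\lm'_i=\lm'_j$. In that case it is
$\cL(\lm,\mu)$.
\end{thm}

\subsection{The functor of Ciubotaru and Trapa}\label{ss:A5}
Let $G_\R$ be as in Corollary \ref{cor:CT}, with real rank $k\ge1$ and restricted
Weyl group $W_\R$. Let $X^\R(\nu)$ be its spherical principal series, where $\nu$ has
dominant real part. In \cite[\S2]{CT1} a graded Hecke algebra $\bH(G_\R)$ and a
character $\mu_0$ of $K$ are attached to $G_\R$. For a subquotient $X$ of some
$X^\R(\nu)$, the algebra $\bH(G_\R)$ acts on
\[
F(X)=\Hom_K(\mu_0,X\otimes V^{\otimes k})=\Gamma_k(X\otimes\mu_0^{-1}).
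\]
Its generators act by the operators of Lemma \ref{lem:action}, up to non-zero
factors and additive constants. Let $X^{\bH}(\nu)$ be the principal series module of
$\bH(G_\R)$ with parameter $\nu$.

\begin{thm}\label{th:A5}
\textup{(i) (\cite[Lemma 2.5.1]{CT1})}
$\Hom_K(\mu_0,X^\R(\nu)\otimes V^{\otimes m})=0$ for $m<k$.

\textup{(ii) (\cite[Theorem 1.0.1]{CT1})} $F(X^\R(\nu))\cong X^{\bH}(\nu)$.

\textup{(iii) (see \cite[\S2]{KR})} The central characters of $\bH(G_\R)$ correspond
bijectively to the orbits $W_\R\nu$. The composition factors of $X^{\bH}(\nu)$ are
exactly the simple modules with central character $W_\R\nu$.
\end{thm}

\end{document}
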